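\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers

\newtheorem*{Thmn}{Theorem}
\newtheorem*{Lemman}{Lemma}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{Ex}[subsection]{Example}

\theoremstyle{remark}
\newtheorem{Remark}[subsection]{Remark}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Nq}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\chf}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\title[The CLT operator and the hierarchical Anderson model]
{The central limit operator and localization in the hierarchical Anderson model}
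\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We treat the renormalization map of the hierarchical Anderson model as a perturbed central
limit operator whose fixed points are the Cauchy laws, and linearize it by passing to the
upper half plane. For a class of single-site densities that includes the Gaussian and the
uniform ones, we show that the $r$-th renormalized density is within a factor $O(r^2)$ of
the Cauchy density. This verifies the criterion of von Soosten and Warzel, and so gives
dynamical localization and Poisson statistics, in every spectral dimension and for
arbitrarily weak disorder. For smooth densities the flow converges to a Cauchy law.
\end{abstract}

\maketitle

\section{Introduction}
A random Schr\"odinger operator in high dimension is expected to have extended states when
the disorder is weak. The hierarchical Anderson model \cite{Bov90,Mol96} has an adjustable
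dimension and an exact renormalization map, so it is a natural place to look for such a
transition. It is defined as follows. Cut $\{0,1,2,\ldots\}$ into consecutive blocks of
length $2^r$, and let $M_r$ be the operator on $\ell^2$ that averages over each block. Let
$d(j,k)$ be the least $r$ for which $j$ and $k$ are in the same block. Put
\[
H = \sum_{r \geq 1} p_r M_r + V, \qquad \abs{p_r} \leq \epsilon 2^{-cr},
\]
where $\epsilon, c > 0$, the $p_r$ are real, and $V$ is diagonal with independent entries of
bounded density $\varrho$. For $p_r = \epsilon 2^{-cr}$ the spectral dimension is $2/c$.

The renormalization map $T_p$ sends a density $f$ to the density of
\[
\Bigl( \frac{1}{2V} + \frac{1}{2V'} \Bigr)^{-1} + p,
\]
where $V, V'$ are independent with density $f$. For an energy $E$, set
\[
\varrho_{0,E} = \varrho(\cdot + E), \qquad \varrho_{r,E} = T_{p_r} \varrho_{r-1,E}.
\]
Von Soosten and Warzel reduced the localization problem to a bound on this flow.

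\begin{Thmn}[\cite{SW17}]
Let $I$ be a bounded interval, and suppose that for some $\delta > 0$
\begin{equation}
\label{crit}
\sup_{E \in I} \norm{\varrho_{r,E}}_\infty = O(2^{(c - \delta) r}).
\end{equation}
\begin{enumerate}
\item
There are $C, \mu > 0$ such that for all $j$, $t$ and $R$,
\[
\sum_{k:\, d(j,k) \geq R} \E \abs{\langle \delta_k, \chf_I(H) e^{itH} \delta_j \rangle}^2
\leq C 2^{-\mu R}.
\]
\item
Let $E$ be an interior point of $I$ and a Lebesgue point of the density of states $\nu$. As
$\lambda$ runs over the eigenvalues of $H$ restricted to $\{0, \ldots, 2^n - 1\}$, the
points $2^n(\lambda - E)$ converge in distribution to a Poisson process of intensity
$\nu(E)$.
\end{enumerate}
\end{Thmn}

They verified \eqref{crit} for every bounded density when $c > 1$, for Gaussian densities
when $c > 1/2$, and for all $c > 0$ when $\varrho$ is a convolution with a Cauchy law.
Earlier, Kritchevski \cite{Kri08} had obtained Poisson statistics in spectral dimension
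less than one. Pure point spectrum is known in all dimensions \cite{Mol96,Kri07,SW17,SW18},
but this implies neither of the conclusions above. Indeed, numerical work
\cite{MLPS13,MLP14} reported extended states at weak disorder in spectral dimension greater
than two. To our knowledge, \eqref{crit} and both of its consequences have remained open
for Gaussian disorder in dimension $2/c \geq 4$, and for uniform disorder in dimension
$2/c \geq 2$.

We prove that $\norm{\varrho_{r,E}}_\infty = O(r^2)$ whenever $(1 + v^2) \varrho(v)$ has
bounded variation, locally uniformly on an explicit open set of energies
(Theorem~\ref{thm:main}). This set is the whole line for Gaussian disorder. For uniform
disorder it contains all but countably many points of the spectrum. Thus \eqref{crit} holds
there for every $c > 0$. The order $r^2$ cannot be lowered in this class. For smooth
$\varrho$, the flow converges exponentially fast to a Cauchy law (Theorem~\ref{thm:conv}).

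We share Anshelevich's view \cite{Ans99} of a limit theorem as a fixed
point problem. There one finds coordinates in which the central limit operator is linear,
and identifies its differential at a stable law with a composition operator. After the
substitution $v \mapsto -1/v$, the map $T_0$ is the central limit operator of index
$\alpha = 1$. In Section~\ref{sec:Half} we study it by writing a density as a mixture
of Cauchy laws, and obtain a stability estimate valid far from the fixed points. In
Section~\ref{sec:Anal} we approximate general densities by such mixtures.
Section~\ref{sec:Model} combines the two.

The exact solvability of Cauchy disorder goes back to Lloyd \cite{Llo69}, and was used for
this model in \cite{Mol96,SW17}. Froese, Hasler and Spitzer \cite{FHS07} controlled a
random recursion on a tree by moments of a hyperbolic weight like the function $J$ below.
The new step is to apply such a weight to the \emph{parameter} of a Cauchy mixture, at real
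energy, for disorder that has no Cauchy component.

\section{The Half-Plane Approach}
\label{sec:Half}

\subsection{Notation}
For $z$ in the open upper half plane $\C^+$, let
\[
P_z(v) = \frac{1}{\pi} \frac{\im z}{\abs{v - z}^2}, \qquad J(z) = \frac{1 + \abs{z}^2}{\im z}.
\]
For a finite signed measure $m$ on $\C^+$, write $P[m] = \int P_z \,dm(z)$. For a function
$f$ on $\R$, write $f^\flat(v) = \pi (1 + v^2) f(v)$, so that $P_i^\flat = 1$. Let
$\iota(z) = -1/z$ and
\[
\Phi_p(z, z') = \iota \Bigl( \frac{\iota z + \iota z'}{2} \Bigr) + p.
\]
For real $f, g \in L^1(\R)$, let $T_p(f,g)$ be the image of $f \otimes g$ under $\Phi_p$,
and let $T_p f = T_p(f,f)$. This agrees with the definition in the Introduction. Inequalities
between densities are understood almost everywhere. Clearly
\begin{equation}
\label{mono}
T_p(\lambda f) = \lambda^2 T_p f, \qquad 0 \leq f \leq g \ \Longrightarrow \ T_p f \leq T_p g.
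\end{equation}
Finally, $\Lambda = \prod_{r \geq 1} (1 + \abs{p_r})^2 < \infty$.

\subsection{Background}
Two classical facts will be used: $P_z \ast P_{z'} = P_{z + z'}$, and a real M\"obius map
$g$ that preserves $\C^+$ carries the law $P_z$ to $P_{g(z)}$.

The function $J$ is convex, being a sum of squares of affine functions divided by a positive
linear function. Its sublevel sets are compact, and $J(z) \geq \max(2, \abs{z})$. Moreover
\begin{equation}
\label{Jrules}
J(\iota z) = J(z), \qquad J(z + p) \leq (1 + \abs{p})^2 J(z) \quad (p \in \R).
\end{equation}
The quadratic form $(v,u) \mapsto \abs{v - zu}^2$ on $\R^2$ has trace $1 + \abs{z}^2$ and
determinant $(\im z)^2$. Its eigenvalues lie between the determinant divided by the trace,
and the trace. Taking $u = 1$ gives
\begin{equation}
\label{compare}
J(z)^{-1} \leq P_z^\flat(v) \leq J(z).
\end{equation}

Let $Af$ be the density of the mean of two independent variables with density $f$. This is
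the central limit operator of index $1$, and $T_0$ is its conjugate by $\iota$. The
eigenfunctions below are those of the Cauchy example in \cite{Ans99}.

\begin{Prop}
\label{prop:lin}
\begin{enumerate}
\item
Each $P_{z_0}$ is fixed by $A$. The differential of $A$ at $P_{z_0}$ sends $P_z$ to
$2 P_{(z + z_0)/2}$. For $k \geq 1$, the function $(v - z_0)^{-k-1}$ and its conjugate are
eigenfunctions, with eigenvalue $2^{1-k}$.
\item
$T_p P[m] = P[m']$, where $m'$ is the image of $m \otimes m$ under $\Phi_p$.
\end{enumerate}
\end{Prop}

\begin{proof}
The mean of independent variables with laws $P_z$ and $P_{z'}$ has law $P_{(z+z')/2}$. Since
$A$ is quadratic, this gives the differential. To get the eigenfunctions, apply
$\partial_z^k$ or $\partial_{\bar z}^k$ at $z = z_0$, and use
$2 \pi i P_z(v) = (v - z)^{-1} - (v - \bar z)^{-1}$. M\"obius covariance gives
$T_p(P_z, P_{z'}) = P_{\Phi_p(z,z')}$, and (2) follows by bilinearity.
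\end{proof}

The eigenvalues equal to $1$ correspond to motion along the family of fixed points, and the
others listed are smaller. The reason is that, in the coordinate $z$, the operator $A$ takes
midpoints. This remains true away from the fixed points, so every convex function of $z$ is
a Lyapunov function. We choose one that also behaves well under $\iota$.

\begin{Thm}
\label{thm:stab}
Let $q \geq 1$, and let $Z_0$ be a random point of $\C^+$ with $\E J(Z_0)^q < \infty$. Define
$Z_r = \Phi_{p_r}(Z_{r-1}, Z_{r-1}')$, where the prime denotes an independent copy, and let
$f_r = \E P_{Z_r}$. Then $f_r = T_{p_r} f_{r-1}$, and for all $r$
\[
\E J(Z_r)^q \leq \Lambda^q \, \E J(Z_0)^q, \qquad
\frac{1}{\Lambda \, \E J(Z_0)} \leq f_r^\flat \leq \Lambda \, \E J(Z_0).
\]
\end{Thm}

\begin{proof}
The first claim is Proposition~\ref{prop:lin}(2). By \eqref{Jrules} and the convexity of
$J^q$,
\begin{equation}
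\label{Lyap}
J(\Phi_p(z,z'))^q \leq (1 + \abs{p})^{2q} \, \frac{J(z)^q + J(z')^q}{2}.
\end{equation}
Taking expectations and iterating gives the moment bound. By \eqref{compare} and Jensen's
inequality, $1/\E J(Z_r) \leq f_r^\flat \leq \E J(Z_r)$. Now use the moment bound with
$q = 1$.
\end{proof}

\begin{Cor}
\label{cor:conv}
If $\E J(Z_0)^{4/3} < \infty$, then there are $z_\infty \in \C^+$ and $C, \beta > 0$ such that
$\norm{f_r^\flat - P_{z_\infty}^\flat}_\infty \leq C 2^{-\beta r}$.
\end{Cor}

\begin{proof}
Let $W_r = \iota Z_r$ and $Y_r = (W_{r-1} + W_{r-1}')/2$. Then $W_r = Y_r/(1 - p_r Y_r)$, so
$W_r - Y_r = p_r Y_r W_r$. Both $\abs{Y_r}$ and $\abs{W_r}$ are at most $\Lambda J(Y_r)$.
Therefore
\[
\abs{W_r - Y_r} \leq C \min \bigl( J(Y_r), \abs{p_r} J(Y_r)^2 \bigr)
\leq C \abs{p_r}^{1/7} J(Y_r)^{8/7}.
\]
By Theorem~\ref{thm:stab} and convexity, $\E J(Y_r)^{4/3}$ is bounded. So
$\norm{W_r - Y_r}_a \leq C \abs{p_r}^{1/7}$ in $L^a$, where $a = 7/6$.

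For complex $x, y$ we have
\[
\tfrac12 (\abs{x + y}^a + \abs{x - y}^a) \leq (\abs{x}^2 + \abs{y}^2)^{a/2}
\leq \abs{x}^a + \abs{y}^a.
\]
Now $Y_r - Y_r'$ is the mean of two independent copies of the symmetric variable
$W_{r-1} - W_{r-1}'$. So $u_r = \norm{W_r - W_r'}_a$ satisfies
\[
u_r \leq 2^{-1/7} u_{r-1} + C \abs{p_r}^{1/7},
\]
and tends to $0$ exponentially fast. Also $\norm{W_r - \E W_r}_a \leq u_r$ and
$\abs{\E W_r - \E W_{r-1}} \leq C \abs{p_r}^{1/7}$. Hence $W_r$ converges in $L^a$,
exponentially fast, to a constant $w_\infty$. This constant lies in $\C^+$, because
$J(\E W_r) \leq \E J(W_r)$ is bounded.

Put $z_\infty = \iota w_\infty$. On a small disc $B$ around $w_\infty$, the map
$w \mapsto P_{\iota w}^\flat$ is Lipschitz in the supremum norm. Outside $B$ we use
\eqref{compare} and H\"older's inequality. This gives
\[
\norm{f_r^\flat - P_{z_\infty}^\flat}_\infty
\leq C \, \E \abs{W_r - w_\infty} + C \, \mathbb P(W_r \notin B)^{1/4},
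\]
and both terms are exponentially small.
\end{proof}

\begin{Remark}
\label{rem:plan}
The renormalized densities need not be mixtures with $\E J < \infty$. However, by
\eqref{mono}, an excess mass $\delta$ in a majorant grows only to $(1 + \delta)^{2^r}$ after
$r$ steps. So to control $r$ steps it suffices to find a majorizing mixture whose excess
mass is about $2^{-r}$. The question is how large $\E J$ must then be.
\end{Remark}

\section{The Analytic Approach}
\label{sec:Anal}
In this section we construct mixtures. Throughout, $1 \leq q \leq 3/2$.

\subsection{Circle Picture}
Put $v = \tan(x/2)$, and regard $f^\flat$ as a function on $\T = \R/2\pi\mathbb Z$. Integrals
over $\T$ are taken with respect to $dx/2\pi$, so that $\int_\T f^\flat = \int_\R f$, and
$\abs{x - a}$ denotes arc distance. If $(i - z)/(i + z) = e^{-t + ia}$, then
\[
P_z^\flat(x) = K_t(x - a), \qquad K_t(x) = \frac{\sinh t}{\cosh t - \cos x}, \qquad
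J(z) = 2 \coth t.
\]
For $0 < t \leq 3$, $\abs{x} \leq \pi$ and $k = 0,1,2$, the Poisson kernel satisfies
\begin{equation}
\label{kernel}
K_t(x) \asymp \frac{t}{t^2 + x^2}, \qquad
\bigl\vert t K_t^{(k)}(x) \bigr\vert \leq C (t + \abs{x})^{-k}.
\end{equation}
Let $\Pi_t$ be convolution with $K_t$. These operators form a semigroup of positive
operators, and $\Pi_t$ multiplies the $n$-th Fourier coefficient by $e^{-t \abs{n}}$.

For $F \in L^1(\T)$, define
\[
\Nq_q(F) = \inf \Bigl\{ \int J^q \,dm \ : \ m \geq 0, \ P[m]^\flat = F \Bigr\}
\in [0, \infty].
\]
This functional is subadditive and positively homogeneous, and $\Nq_q(1) < \infty$. By the
formulas above,
\begin{equation}
\label{level}
\Nq_q(\Pi_t g) \leq C t^{-q} \int_\T g \qquad (g \geq 0, \ 0 < t \leq 1).
\end{equation}
It is also lower semicontinuous. Indeed, positive measures with $\int J^q dm$ bounded are
tight, and for $g$ continuous the function $z \mapsto \int_\T g P_z^\flat$ is bounded and
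continuous. Consequently the triangle inequality for $\Nq_q$ extends from sums to integrals.

\begin{Prop}
\label{prop:Whit}
Let $S \subset \T$ consist of one or two points, let $0 < \delta \leq 1/2$, and put
$\ell(x) = \delta + \dist(x, S)$. Suppose that $F \in C^2(\T)$ satisfies $F \geq b > 0$ and
$\abs{F^{(k)}} \leq B \ell^{-k}$ for $k = 0,1,2$. Then
\[
\Nq_q(F) \leq C(b,B) \, \delta^{1-q} \log^{1+q}(2/\delta).
\]
In particular, $\Nq_q(F) < \infty$ for every strictly positive $F \in C^2(\T)$.
\end{Prop}

\begin{proof}
We first treat a single scale. A compactly supported bump is not a mixture, but it becomes
one when a small Cauchy tail is added.

\begin{Lemman}
Let $0 < \tau, \theta \leq 1$, $a \in \T$ and $h = \tau K_\tau(\cdot - a)$. Let
$\psi \in C^2(\T)$ be supported in $\{\abs{x - a} \leq \tau\}$, with $0 \leq \psi \leq 1$ and
$\abs{\psi''} \leq \tau^{-2}$. Then $\Nq_q(\psi + \theta h) \leq C \tau^{1-q} \theta^{-q}$.
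\end{Lemman}

\begin{proof}[Proof of the Lemma]
By \eqref{kernel}, $\psi \leq C h$ and $\abs{\psi''} \leq C \tau^{-2} h$, and
$\Pi_s h \leq C h$ for $s \leq 2 \tau$. Let $D_s = 1 - \Pi_s$ and $s_j = 2^{-j} \tau$.
Comparing Fourier coefficients, we have
\[
D_s^2 \psi = - \int_0^s \!\! \int_0^s \Pi_{u + u'} \psi'' \,du \,du'.
\]
Hence $\vert D_{s_j}^2 \psi \vert \leq C 4^{-j} h$. Let
$\gamma_j = \sup \vert D_{s_j} \psi \vert / h$. Then $\gamma_0 \leq C$, and the identity
$2 D_s = D_{2s} + D_s^2$ gives $\gamma_j \leq \gamma_{j-1}/2 + C 4^{-j}$. So
$\gamma_j \leq C 2^{-j}$.

Next we use the identities
\[
1 - D_s^2 = \Pi_s (1 + D_s), \qquad D_{2s}^2 - D_s^2 = \Pi_s (2 + \Pi_s) D_s^2.
\]
For any $n \geq 1$ they give, by telescoping, the uniformly convergent expansion
\[
\psi = \sum_{j \geq n} \Pi_{s_j} g_j, \qquad g_n = \psi + D_{s_n} \psi, \qquad
g_j = (2 + \Pi_{s_j}) D_{s_j}^2 \psi \quad (j > n).
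\]
Here $-C 2^{-n} h \leq g_n \leq C h$, and $\abs{g_j} \leq C 4^{-j} h$ for $j > n$.

For $j \geq 1$ we can write $h = \Pi_{s_j} h_j$, where
$h_j = \tau K_{\tau - s_j}(\cdot - a) \asymp h$. Take $b_n = C_1 2^{-n}$ and
$b_j = C_1 4^{-j}$ for $j > n$. If the absolute constant $C_1$ is large enough, all the
functions $g_j + b_j h_j$ are nonnegative. The integral of the first is at most $C \tau$, and
those of the others are at most $C 4^{-j} \tau$. Choose the least $n \geq 1$ for which
$\sum_{j \geq n} b_j \leq \theta$. Then $2^n \leq C/\theta$, and
\[
\psi + \theta h = \sum_{j \geq n} \Pi_{s_j} (g_j + b_j h_j)
+ \Bigl( \theta - \sum_{j \geq n} b_j \Bigr) h.
\]
By \eqref{level}, and since $q \leq 3/2$,
\[
\Nq_q(\psi + \theta h) \leq C \tau^{1-q} \Bigl( 2^{nq} + \sum_{j > n} 2^{(q-2)j} + 1 \Bigr)
\leq C \tau^{1-q} \theta^{-q}. \qedhere
\]
\end{proof}

Now take a smooth Whitney partition of unity $\chi_1, \ldots, \chi_N$ adapted to $\ell$. Thus
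$\chi_j \geq 0$ is supported in $\{\abs{x - a_j} \leq \tau_j\}$, where
$\tau_j = \ell(a_j)/10$, and $\vert \chi_j^{(k)} \vert \leq C \tau_j^{-k}$ for $k \leq 2$. The
number of pieces is $N \leq C \int_\T \ell^{-1} \leq C \log(2/\delta)$.

Let $h_j = \tau_j K_{\tau_j}(\cdot - a_j)$. Since $\ell(x) \leq 10 \tau_j + \abs{x - a_j}$,
\eqref{kernel} gives $\vert h_j^{(k)} \vert \leq C \ell^{-k}$ on all of $\T$. So if
$\theta = \theta_0/N$ with $\theta_0 = \theta_0(b)$ small, the function
$G = F - \theta \sum_j h_j$ is nonnegative, and $\abs{G^{(k)}} \leq C \ell^{-k}$. We have
\[
F = \sum_{j=1}^N (G \chi_j + \theta h_j).
\]
After division by a constant depending only on $b$ and $B$, each summand has the form in the
Lemma, because $\ell \asymp \tau_j$ on the support of $\chi_j$. As $\tau_j \geq \delta/10$, we
conclude that $\Nq_q(F) \leq C N \delta^{1-q} N^q$.
\end{proof}

This answers the question in Remark~\ref{rem:plan}: the loss is only logarithmic.

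\begin{Cor}
\label{cor:BV}
Suppose that $0 < b \leq F \leq B$ on $\T$, and that $F$ has total variation at most $B$. For
$0 < \delta \leq 1/2$ there are functions $0 \leq F^- \leq F \leq F^+$ with
\[
\int_\T (F^+ - F^-) \leq C \delta, \qquad \Nq_1(F^\pm) \leq C \log^2(2/\delta),
\]
where $C$ depends only on $b$ and $B$.
\end{Cor}

\begin{proof}
Cut $\T$ into finitely many arcs of length at most $\delta$. On each arc, let $G^+$ and $G^-$
be the supremum and the infimum of $F$. Then $\int (G^+ - G^-) \leq B \delta$. Both step
functions take values in $[b,B]$ and have variation at most $B$. Slicing along level sets,
write each of them as a finite sum
\[
G^\pm = \min G^\pm + \sum_j \alpha_j \chf_{I_j}, \qquad \alpha_j > 0, \quad
\sum_j \alpha_j \leq B,
\]
where the arcs $I_j$ and the weights $\alpha_j$ depend on the sign.

For an arc $I$, mollify at scale $\delta$ the indicators of its $\delta$-neighborhood and of
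its $\delta$-interior. This gives $0 \leq \psi_I^- \leq \chf_I \leq \psi_I^+ \leq 1$. These
functions agree with $\chf_I$ at distance more than $2 \delta$ from the endpoints, and their
$k$-th derivatives are $O(\delta^{-k})$. So Proposition~\ref{prop:Whit} applies to
$b/B + \psi_I^\pm$, with $S$ the set of endpoints. Put
$F^\pm = \min G^\pm + \sum_j \alpha_j \psi_{I_j}^\pm$. This is the sum of
$\sum_j \alpha_j (b/B + \psi_{I_j}^\pm)$ and a constant in $[0,B]$, and both estimates follow.
\end{proof}

\begin{Cor}
\label{cor:signed}
Let $F = P[m]^\flat$, where $m$ is a signed measure with $\int J^{3/2} d\abs{m} < \infty$. If
$F \geq b > 0$, then $\Nq_{4/3}(F) < \infty$.
\end{Cor}

\begin{proof}
Write $dm = \sigma \,d\abs{m}$ with $\sigma = \pm 1$. Choose $R$ so that
$\int_{J > R} J \,d\abs{m} \leq b/4$, and let
\[
F_2 = \int_{J > R} \bigl( 2 J(z) + \sigma(z) P_z^\flat \bigr) \,d\abs{m}(z), \qquad
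F_1 = F - F_2.
\]
By \eqref{compare}, $F_1 \geq b/4$. Also $F_1$ is smooth, since it differs from
$\int_{J \leq R} P_z^\flat \,dm$ by a constant. So $\Nq_{4/3}(F_1) < \infty$.

If $P_z^\flat = K_t(\cdot - a)$, then $2 \pm P_z^\flat/J(z)$ takes values in $[1,3]$. It
satisfies the hypotheses of Proposition~\ref{prop:Whit} with absolute constants, for
$S = \{a\}$ and $\delta = \min(t, 1/2) \asymp 1/J(z)$. Hence
\[
\Nq_{4/3} \bigl( 2 J(z) \pm P_z^\flat \bigr) \leq C J(z)^{4/3} \log^{7/3} (2J(z))
\leq C J(z)^{3/2}.
\]
Integrating, we get $\Nq_{4/3}(F_2) < \infty$.
\end{proof}

\section{The Hierarchical Model}
\label{sec:Model}

\subsection{Notation}
Call a density $f$ \emph{admissible} if $(1 + v^2) f(v)$ has bounded variation on $\R$. Let
$\norm{f}_\ast$ be the supremum plus the total variation of $f^\flat$. Let $U$ be the open set
of points in a neighborhood of which $\varrho$ is bounded below by a positive constant. Put
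\[
\lambda_0 = 0, \qquad \lambda_k = p_1 + \cdots + p_k, \qquad
\U = \bigcup_{k \geq 0} (U + \lambda_k).
\]
The $\lambda_k$ are the eigenvalues of the hopping operator $\sum_r p_r M_r$.

The results of Section~\ref{sec:Anal} require a lower bound on the whole circle, which fails
for Gaussian and for uniform densities. A few steps of the flow supply it.

\begin{Prop}
\label{prop:start}
Let $\varrho$ be admissible.
\begin{enumerate}
\item
For each $r$, $\norm{\varrho_{r,E}}_\ast$ is bounded for $E$ in bounded sets.
\item
For each $E_0 \in \U$ there are $k \geq 0$ and $b > 0$ such that
$\varrho_{k+1,E}^\flat \geq b$ for all $E$ near $E_0$.
\end{enumerate}
\end{Prop}

\begin{proof}
The map $\iota$ acts on $f^\flat$ as a rotation of $\T$. Translations and dilations act by a
diffeomorphism of $\T$ followed by multiplication by a smooth positive function. So all three
preserve bounds on $\norm{f}_\ast$ and positive lower bounds on $f^\flat$, up to constants
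that are locally uniform in the parameters.

(1) It remains to bound $\norm{f \ast f}_\ast$ in terms of $\norm{f}_\ast$. With
$g(w) = w f(w)$,
\[
(1 + y^2) (f \ast f)(y) = \bigl( ((1 + 2 w^2) f) \ast f \bigr)(y) + 2 (g \ast g)(y).
\]
The first term is the convolution of a function of bounded variation with a probability
density. For the second, $g$ is $w/(1 + w^2)$ times a function of bounded variation. Hence
\[
\abs{g(w)} \leq \frac{C}{1 + \abs{w}}, \qquad
\int_{\abs{w} \geq R} \abs{dg} \leq \frac{C}{1 + R}, \qquad \int dg = 0.
\]
In particular $\abs{g \ast g} \leq \norm{g}_2^2 \leq C$. Also
$\norm{g(\cdot - w) - g}_1 \leq C \log(2 + \abs{w})$. To see this, use the first estimate on
$\{\abs{y} \leq 2 \abs{w} + 1\}$, and note that the rest of the line contributes at most
$\abs{w} \int_{\abs{u} \geq \abs{w}} \abs{dg(u)} \leq C$. Since
\[
(g \ast g)'(y) = \int \bigl( g(y - w) - g(y) \bigr) \,dg(w),
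\]
the variation of $g \ast g$ is at most $C \int \log(2 + \abs{w}) \abs{dg(w)} \leq C$.

(2) Let $k$ be the least index with $E_0 - \lambda_k \in U$, and put
$a_j = \lambda_j - \lambda_k$. Then $a_k = 0$, and $a_j \neq 0$ for $j < k$ by minimality. The
density $\varrho_{0,E}$ is bounded below near $a_0$. If $f$ is bounded below near a point
$a \neq 0$, then its image under $\iota$, and $A$ applied to that image, are bounded below
near $-1/a$. So $T_p f$ is bounded below near $a + p$. By induction, $\varrho_{k,E}$ is
bounded below near $0$. All of these bounds are uniform for $E$ near $E_0$.

Consequently the image $f$ of $\varrho_{k,E}$ under $\iota$ satisfies $f(w) \geq b_1 / w^2$
for $\abs{w} \geq R$, with some $b_1, R > 0$. For $y \geq 0$,
\[
(f \ast f)(y) \geq \int_{-R-1}^{-R} f(w) f(y - w) \,dw
\geq \frac{b_1^2}{(R+1)^2 (y + R + 1)^2}.
\]
The case $y \leq 0$ is symmetric. So $(f \ast f)^\flat$ is bounded below, and hence so is
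$\varrho_{k+1,E}^\flat$.
\end{proof}

\begin{Thm}
\label{thm:main}
Let $\varrho$ be admissible, and let $I \subset \U$ be compact. There are $C$ and $r_0$ such
that for all $E \in I$,
\[
\varrho_{r,E}(v) \leq \frac{C r^2}{1 + v^2} \quad (r \geq 1), \qquad
\varrho_{r,E}(v) \geq \frac{1}{C r^2 (1 + v^2)} \quad (r \geq r_0).
\]
\end{Thm}

\begin{proof}
By compactness we may work in a neighborhood of one point $E_0$, with $k$ and $b$ as in
Proposition~\ref{prop:start}. Part (1) of that proposition gives the upper bound for
$r \leq k$. Fix $r \geq k + 1$.

The function $F = \varrho_{k+1,E}^\flat$ has integral $1$, and satisfies the hypotheses of
Corollary~\ref{cor:BV} uniformly in $E$. Apply that corollary with $\delta$ a small fixed
multiple of $2^{-r}$. It gives random points $Z^\pm$ of $\C^+$ and numbers $m^\pm$ with
\[
m^- \, \E P_{Z^-} \leq \varrho_{k+1,E} \leq m^+ \, \E P_{Z^+}, \qquad
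\abs{m^\pm - 1} \leq 2^{-r-1}, \qquad \E J(Z^\pm) \leq C r^2.
\]
Now apply $T_{p_{k+2}}, \ldots, T_{p_r}$ in turn. By \eqref{mono} the inequalities persist,
and the factors $m^\pm$ are raised to the power $2^{r-k-1} \leq 2^r$. These powers lie in
$[1/2, 2]$. Theorem~\ref{thm:stab}, applied to the shifted sequence of $p$'s, gives
\[
\frac{1}{2 \Lambda \, \E J(Z^-)} \leq \varrho_{r,E}^\flat \leq 2 \Lambda \, \E J(Z^+).
\qedhere
\]
\end{proof}

Since $r^2 = O(2^{cr/2})$, we obtain the following from the theorem quoted in the
Introduction.

\begin{Cor}
\label{cor:loc}
Let $\varrho$ be admissible, and let $\epsilon, c > 0$ be arbitrary. Then \eqref{crit} holds
on every compact interval $I \subset \U$. Consequently $H$ is dynamically localized on every
such interval, and its eigenvalue statistics are Poisson at every Lebesgue point $E \in \U$
of the density of states.
\end{Cor}

For smooth disorder we also have a central limit theorem for the flow.

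\begin{Thm}
\label{thm:conv}
Suppose that $\varrho^\flat \in C^2(\T)$, and let $E \in \U$. There are $z_E \in \C^+$ and
$C, \beta > 0$ such that
\[
\abs{\varrho_{r,E}(v) - P_{z_E}(v)} \leq \frac{C 2^{-\beta r}}{1 + v^2}.
\]
\end{Thm}

\begin{proof}
Write $\varrho_{0,E}^\flat = (\varrho_{0,E}^\flat + 1) - 1$. By Proposition~\ref{prop:Whit},
$\varrho_{0,E} = P[m]$ for a signed measure $m$ with $\int J^{3/2} d\abs{m} < \infty$. By
Proposition~\ref{prop:lin}(2) and \eqref{Lyap}, every $\varrho_{r,E}$ has such a
representation. With $k$ as in Proposition~\ref{prop:start}(2), Corollary~\ref{cor:signed}
shows that $\varrho_{k+1,E} = \E P_Z$ for a random point $Z$ with $\E J(Z)^{4/3} < \infty$.
Now apply Corollary~\ref{cor:conv} to the shifted sequence of $p$'s.
\end{proof}

\begin{Ex}
Let $\varrho$ be Gaussian, of any positive variance. Then $\U = \R$ and $\varrho^\flat$ is
smooth. So in every spectral dimension, $H$ is dynamically localized on every bounded
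interval, and at every energy the flow converges to a Cauchy law. In particular there is no
critical energy at which the renormalized disorder shrinks to zero, as it would at a
delocalization transition. Our constants depend on the lower bound $b$, which is very small
at weak disorder, so this is consistent with seeing extended states in a finite simulation.
\end{Ex}

\begin{Ex}
Let $\varrho$ be uniform on $[u_1,u_2]$, so that $U = (u_1,u_2)$. The spectrum of $H$ lies
within distance $(u_2 - u_1)/2$ of that of $\sum_r p_r M_r + (u_1 + u_2)/2$. It is therefore
contained in the union of the intervals $[u_1,u_2] + \lambda_k$, $0 \leq k \leq \infty$, where
$\lambda_\infty = \lim \lambda_k$. Thus $\U$ contains the whole spectrum, except possibly the
countably many endpoints of these intervals.
\end{Ex}

\begin{Ex}
The order $r^2$ in the upper bound of Theorem~\ref{thm:main} is attained. Take all $p_r = 0$
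and $E = 0$, and let $\varrho$ equal $1/3$ on $(-1,0)$ and $2/3$ on $(0,1)$. Then
$\varrho_{r,0}$ is the density of $-1/Y$, where $Y$ is the mean of $n = 2^r$ independent
copies of $W = -1/V$. With probability at least $3/4$, none of the copies exceeds $4n$ in
modulus. The variable $W \chf_{\abs{W} \leq 4n}$ has mean $-\frac13 \log 4n$ and variance at
most $4n$. By Chebyshev's inequality, $\abs{Y + \frac13 \log 4n} \leq 4$ with probability at
least $1/2$. So for large $r$, half the mass of $\varrho_{r,0}$ lies in an interval of length
$O(r^{-2})$.
\end{Ex}

\subsection{Discussion}
Some restriction on the energy is needed for \eqref{crit}. If all $p_r = 0$, $E = 0$ and
$\varrho$ is uniform on $[1,2]$, then $W$ is bounded. The ordinary central limit theorem then
makes $\norm{\varrho_{r,0}}_\infty$ at least of order $2^{r/2}$, and \eqref{crit} fails for
$c \leq 1/2$. The condition $E \in \U$ is what places the flow near the fixed points of index
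$1$, rather than in the Gaussian regime.

We have not treated the exceptional band edges, nor densities that are merely bounded. In the
proof of Theorem~\ref{thm:main}, bounded variation serves only to obtain the approximation
in Corollary~\ref{cor:BV}. Any bound $\Nq_1(F^+) = O(\delta^{-\kappa})$ with $\kappa < c$,
locally uniform in $E$, would still give \eqref{crit}.

\end{document}
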